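\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{fact}{Fact}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TM}{T_{\overline M}}

\title{Flows on trees: a short proof of Ulrich's characterization\\
of Borel isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ulrich determined when isomorphism is Borel for two classes of weakly
minimal trivial theories: families of finite equivalence relations indexed
by a poset, and products of finite structures. We obtain both
characterizations, and the exact Scott rank in the non-Borel product case,
from one elementary lemma about flows on a well-founded tree. We also give a
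direct proof of the accompanying dichotomy for products.
\end{abstract}

\section{Introduction}

All languages are countable. We write $\cong_T$ for isomorphism on the
models of $T$ with universe $\omega$. We consider two classes of theories.

\paragraph{Posets \cite{LU24}.}
Let $P$ be a countable poset in which every $P_{\le p}$ is finite, and let
$\delta:P\to\omega\setminus\{0,1\}$. The theory $T_P$ says that the $E_p$
($p\in P$) are equivalence relations; that $E_p$ refines
$E_{<p}=\bigwedge_{q<p}E_q$ and splits each of its classes into exactly
$\delta(p)$ classes; and that, for finite downward closed $Q$, every
compatible choice of $E_q$-classes ($q\in Q$) has nonempty intersection.
Its \emph{standard model} is $X=\prod_p\delta(p)$, where $xE_py$ means that
$x$ and $y$ agree on $P_{\le p}$.

\paragraph{Products.}
Let $M_n$ ($n<\omega$) be finite structures of size at least two in disjoint
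relational languages, and let $G_n=\Aut(M_n)$. The \emph{standard model} is
$X=\prod_nM_n$, where $xE_ny$ means $x(n)=y(n)$, and each relation of $M_n$
is evaluated on the $n$th coordinates. Its complete theory is $\TM$. These
theories are the tame expansions of crosscutting equivalence relations. The
group $\prod_nG_n$ acts on $X$ by automorphisms. We say that $G_n$ acts
\emph{freely} if no nonidentity element of $G_n$ fixes a point of $M_n$.

\medskip
The main result of \cite{U} is the following. Scott ranks are defined in
Section~\ref{sec:prelim}.

\begin{theorem}[{Ulrich \cite[Theorems 1.2 and 1.3]{U}}]\label{main}\leavevmode
\begin{enumerate}
\item[(a)] $\cong_{T_P}$ is Borel if and only if there is a finite downward
closed $Q\subseteq P$ such that $P\setminus Q$ is an antichain on which
$\delta$ is identically $2$.
\item[(b)] $\cong_{\TM}$ is Borel if and only if $G_n$ acts freely on $M_n$
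for all but finitely many $n$. If it is not Borel, then
$\sr(\TM)=(2^{\aleph_0})^+$.
\end{enumerate}
\end{theorem}

\paragraph{The previous proof.}
The only earlier proof I know is that of \cite{U}. Its difficulty lies in
the non-Borel directions. For (b), it builds inverse systems of abelian
groups of high rank, indexed by the finite subtrees of a tree, and then
compares their rank with Scott rank \cite[\S\S5--6]{U}. For (a), it uses two
Borel reduction lemmas and Ramsey's theorem to pass to four benchmark posets
\cite[\S7]{U}. Two of these are covered by (b). The third is the
$\omega$-chain, for which it quotes a theorem of Ulrich, Rast and Laskowski
\cite{URL}. The fourth needs a separate transfinite construction of systems
of cosets \cite[\S8]{U}.

\paragraph{What is new.}
The theorems are Ulrich's; the contribution here is the proof. All the steps
just listed are replaced by Lemma~\ref{flow} and two direct verifications of
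its hypothesis. There are no inverse systems, reductions between theories or
benchmark posets, and the $\omega$-chain is a special case rather than an
input. Two ideas make this possible. We attach a single orbit to each node
of a tree, so that only adjacent nodes need to be linked. In the poset case,
we link a child to its parent by copying a finite initial part of the
parent's support, which works whatever the shape of the poset. The only
result we quote for Theorem~\ref{main} is the textbook fact that Borel
isomorphism implies bounded Scott rank.

Section~\ref{sec:dich}, which is not needed for Theorem~\ref{main}, proves
the remaining theorem stated in the introduction of \cite{U}, a dichotomy
for $\TM$.

\paragraph{Borrowed ideas.}
Linearizing a tree to obtain high Scott rank goes back to Makkai and Morozov
(see \cite[\S3]{KM}). From \cite{U} we take the use of one linear equation
at each node, almost disjoint supports, a dense background of finitely
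supported points, and finite bases for the easy direction. Coding colours by
multiplicities is as in \cite{LU24}.

\section{Preliminaries and upper bounds}\label{sec:prelim}

For finite tuples in a structure $N$, write $\bar a\equiv_\beta\bar b$ if
they have the same atomic type and, for every $\beta'<\beta$, each $a\in N$
has some $b\in N$ with $\bar aa\equiv_{\beta'}\bar bb$, and vice versa.
Write $\equiv_\infty$ if this holds for all $\beta$. As in \cite{U}, the
Scott rank $\sr(N)$ is the least $\beta$ such that $\equiv_\beta$ implies
$\equiv_\infty$ in $N$, and $\sr(T)$ is the least ordinal greater than
$\sr(N)$ for all $N\models T$.

\begin{fact}[{\cite[Theorem 12.2.4]{Gao}}]
If $\cong_T$ is Borel, then the Scott ranks of the countable models of $T$
are bounded below $\omega_1$.
\end{fact}

Let $T$ be $T_P$ or $\TM$. Two elements of a model are \emph{twins} if they
are related by every $E_i$. Replacing an element by a twin affects no
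relation other than equality. So any permutation preserving each twin class
is an automorphism. In the standard model $X$, twins are equal.

Suppose that $X$ has infinitely many factors, and give it the product
topology. For dense $A\subseteq X$ and $\mu:A\to\{1,2,\dots\}$, let
\[
A^\mu=\{(a,j):a\in A,\ j<\mu(a)\},
\]
with relations evaluated on first coordinates. We say that $(a,j)$
\emph{lies over} $a$, and we identify $a$ with $(a,0)$. The twin class of
$a$ has size $\mu(a)$. Moreover \emph{$A^\mu$ is a model of $T$}. Indeed,
any finitely many relations are pulled back from a finite subproduct of $X$,
and both $X$ and $A^\mu$ map onto that subproduct with infinite fibres. So
their reducts to these relations are back-and-forth equivalent.

\paragraph{The bound $\sr(T)\le(2^{\aleph_0})^+$.}
Each $E_i$ has finitely many classes, so a model $N$ has at most
$2^{\aleph_0}$ twin classes. Hence $\Aut(N)$ has at most $2^{\aleph_0}$
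orbits on finite tuples. The $\equiv_\beta$ form a decreasing chain of
equivalence relations on the set of these orbits. Thus $\equiv_\beta$ equals
$\equiv_{\beta+1}$, and therefore $\equiv_\infty$, for some
$\beta<(2^{\aleph_0})^+$.

\paragraph{The ``if'' directions of Theorem~\ref{main}.}
Call a finite tuple $\bar a$ a \emph{base} of $N$ if any two elements $b,b'$
with the same first-order type over $\bar a$ are twins. Under the conditions
of the theorem, every model $N$ has a base.

In (a), let $\bar a$ meet every class of $E_Q=\bigwedge_{q\in Q}E_q$. Then
$b,b'$ and some $a_i$ lie in one $E_Q$-class. If $p\notin Q$ then
$P_{<p}\subseteq Q$, so this class meets at most two $E_p$-classes. Since
$bE_pa_i\Leftrightarrow b'E_pa_i$, we get $bE_pb'$.

In (b), let $\bar a$ be nonempty and meet every $E_n$-class for the finitely
many $n$ at which the action is not free. Then $bE_nb'$ for these $n$. For
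any other $n$, the images of $(a_0,b)$ and $(a_0,b')$ have the same type in
the finite structure $N/E_n\cong M_n$. So they are conjugate by an
automorphism, and freeness gives $bE_nb'$.

We claim that countable models $N,N'$ are now isomorphic if and only if they
have bases $\bar a,\bar a'$ over which they realize the same complete types
of finite tuples. This condition is Borel and clearly necessary. If it
holds, each $1$-type over the bases has equally many realizations on the two
sides, so some bijection $f:N\to N'$ preserves these $1$-types. Given
$\bar b$ in $N$, choose $\bar b'$ in $N'$ realizing the corresponding type.
Each $f(b_i)$ is a twin of $b'_i$, so $\bar b$ and $f(\bar b)$ satisfy the
same relations. Thus $f$ is an isomorphism, and $\cong_T$ is Borel.

\section{The flow lemma}

Fix an ordinal $\alpha\ge1$. Let $W$ be the tree of finite sequences
\[
t=((\beta_1,k_1),\dots,(\beta_l,k_l)),\qquad
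\alpha>\beta_1>\dots>\beta_l,\quad k_i<\omega .
\]
Put $h(t)=\beta_l$ and $h(\emptyset)=\alpha$. The children of $t$ are the
nodes $t^\frown(\beta,k)$ with $\beta<h(t)$ and $k<\omega$. Note that
$|W|=|\alpha|+\aleph_0$. Let $W^+=W\setminus\{\emptyset\}$.

Let $\Gamma$ be the group of finitely supported functions $v:W^+\to\Z$. We
think of $v(c)$ as the flow into $c$ from its parent. Put
$\Gamma_\emptyset=\Gamma$, and for $t\in W^+$ let
\[
\Gamma_t=\Big\{v\in\Gamma:\ v(t)=\sum_{c\text{ a child of }t}v(c)\Big\}
\]
be the subgroup of flows conserved at $t$. For $u\in W^+$, let
$\pi_u\in\Gamma$ be the unit flow from the root to $u$, that is, the
indicator function of the nonempty initial segments of $u$. Then
\begin{equation}\label{leak}
\pi_u\in\Gamma_t\quad\text{for every }t\ne u .
\end{equation}
So $\pi_u$ leaks only at $u$. We will build a model in which $\pi_u$ is an
automorphism away from this leak. In the back-and-forth game the leak can be
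pushed down the tree, but it can never be removed.

Let $X$ be a standard model of $T$ with infinitely many factors. Given
$o\in X$, let $D$ be the countable dense set of points that differ from $o$
in finitely many coordinates.

\begin{definition}
An \emph{$\alpha$-network} in $X$ consists of points $o$ and $x_t$
($t\in W$), an integer $m\in\{0,2,3,\dots\}$, and commuting automorphisms
$\gamma_c$ ($c\in W^+$) of $X$ with $\gamma_co=o$ and $\gamma_cD=D$. Letting
$v\in\Gamma$ act as $\prod_c\gamma_c^{v(c)}$, we require:
\begin{enumerate}
\item[(N1)] The sets $D$ and $\Gamma x_t$ ($t\in W$) are pairwise disjoint.
If $\alpha$ is uncountable, points from different ones of these sets have
different atomic types over $o$.
\item[(N2)] If $\beta<h(t)$ and $y\in D\cup\{x_s:s\ne t\}$, then
$\gamma_{t^\frown(\beta,k)}$ fixes $y$ for all but finitely many $k$.
\item[(N3)] If $c$ is a child of $t$, $v,w\in\Gamma$, and $(vx_t,wx_c)$ has
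the same atomic type as $(x_t,x_c)$, then $v(c)-w(c)\in m\Z$.
\end{enumerate}
\end{definition}

As the $\gamma_c$ commute, (N2) also holds for every $y\in\Gamma x_s$ with
$s\neq t$.

\begin{lemma}\label{flow}
If $X$ has an $\alpha$-network, then $T$ has a model $N$ with
$\sr(N)\ge\alpha$, which is countable if $\alpha$ is.
\end{lemma}

\begin{proof}
Put
\[
A_t=\Gamma_tx_t,\qquad A=D\cup\bigcup_{t\in W}A_t,\qquad N=A^\mu,
\]
where $\mu$ is as follows. Let $\mu(o)=2$. If $\alpha$ is countable, give
$\mu$ distinct constant values $\ge3$ on the sets $A_t$. At all remaining
points let $\mu=1$. Then $N\models T$, and $N$ is countable if $\alpha$ is.

The only twin class of size two lies over $o$. Hence
$\equiv_\infty$-equivalent elements of $N$ lie over points with the same
value of $\mu$ and the same atomic type over $o$. By (N1) and the choice of
$\mu$,
\begin{equation}\label{recognize}
y\equiv_\infty x_t\quad\Longrightarrow\quad y\text{ lies over }A_t .
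\end{equation}

For $u\in W^+$, let $N_u$ be the substructure of elements not lying over
$A_u$. By \eqref{leak}, $\pi_u$ permutes each $A_t$ with $t\neq u$. It also
permutes $D$ and fixes $o$. So, acting on first coordinates, $\pi_u$ is an
automorphism of $N_u$.

\medskip\noindent
\textbf{Claim 1.} \emph{If $u\in W^+$ and $\bar a$ is a tuple from $N_u$,
then $\bar a\equiv_{h(u)}\pi_u\bar a$ in $N$.}

We use induction on $h(u)$. The two tuples have the same atomic type. Let
$\beta<h(u)$ and $b\in N$, and put $c=u^\frown(\beta,k)$ with $k$ large. By
(N1), $\bar ab$ lies in $N_c$. By (N2), $\gamma_c$ fixes the points under
$\bar a$, so $\pi_c\bar a=\pi_u\bar a$. The induction hypothesis at $c$
gives
\[
(\bar a,b)\equiv_\beta(\pi_u\bar a,\pi_cb)
\qquad\text{and}\qquad
(\bar a,\pi_c^{-1}b)\equiv_\beta(\pi_u\bar a,b),
\]
as required.

\medskip\noindent
\textbf{Claim 2.} \emph{If $c$ is a child of $t$, $v\in\Gamma_t$, and
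$x_t\equiv_\infty vx_t$, then $v(c)\in m\Z$.}

We use induction on $h(c)$. Choose $y$ with
$(x_t,x_c)\equiv_\infty(vx_t,y)$. By \eqref{recognize}, after exchanging $y$
with a twin we may assume that $y=wx_c$ with $w\in\Gamma_c$. By induction,
$w(c')\in m\Z$ for every child $c'$ of $c$. Since $w$ is conserved at $c$,
we get $w(c)\in m\Z$. (If $c$ is a leaf, conservation says $w(c)=0$.) By
(N3), $v(c)\in m\Z$.

\medskip
Given $\beta<\alpha$, take a child $c$ of the root with $h(c)=\beta$.
Claim~1 gives $x_\emptyset\equiv_\beta\pi_cx_\emptyset$. Since
$\pi_c(c)=1\notin m\Z$, Claim~2 gives
$x_\emptyset\not\equiv_\infty\pi_cx_\emptyset$. So $\sr(N)>\beta$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

By Section~\ref{sec:prelim} and Lemma~\ref{flow}, it remains to construct
$\alpha$-networks: for $1\le\alpha<\omega_1$ when the condition in (a)
fails, and for $1\le\alpha<(2^{\aleph_0})^+$ when the condition in (b)
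fails.

\subsection*{Posets}

Call $p\in P$ \emph{bad} if it is not maximal or $\delta(p)\ge3$. The bad
elements form a downward closed set whose complement is an antichain on
which $\delta=2$. As the condition in (a) fails, infinitely many elements
are bad. Since each $P_{\le q}$ is finite, we can recursively choose bad
elements $p_n$ and elements $q_n\ge p_n$, with $q_n>p_n$ unless $p_n$ is
maximal, such that
\begin{equation}\label{order}
p_n\not\le q_i\quad\text{whenever }i<n .
\end{equation}
In particular the sets $\{p_n,q_n\}$ are pairwise disjoint.

Define an involution $g_n$ of $X$ as follows. It fixes $y$ if $y(p_n)=0$.
Otherwise it acts only on coordinate $q_n$, exchanging the values $0,1$ if
$p_n<q_n$, and the values $1,2$ if $p_n=q_n$. Since $p_n\le q_n$, the
restriction of $g_ny$ to any $P_{\le p}$ depends only on the restriction of
$y$ to that set. So $g_n$ is an automorphism. The $g_n$ commute, as they
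involve disjoint sets of coordinates. They fix the zero function $o$,
preserve $D$, and preserve the \emph{support} $\{n:y(p_n)\ne0\}$ of every
point $y$.

Let $\alpha<\omega_1$, and choose pairwise disjoint infinite sets
$B_t\subseteq\omega$ ($t\in W$). Going down the tree, we define sets $S_t$
that differ finitely from $B_t$. Let $S_\emptyset=B_\emptyset$. Given $S_t$,
assign distinct numbers $n_c\in S_t\cap B_t$ to the children $c$ of $t$, and
put
\[
S_c=\{n\in S_t:n\le n_c\}\cup\{n\in B_c:n>n_c\}.
\]
Let $x_t$ be the indicator function of $\{p_n:n\in S_t\}$, let
$\gamma_c=g_{n_c}$, and let $m=2$.

\smallskip
(N1) Points of $D$ have finite support, and points of $\Gamma x_t$ have
support $S_t$. The sets $S_t$ are infinite and distinct.

(N2) If $y\in D\cup\{x_s:s\neq t\}$, its support has finite intersection
with $B_t$. So it contains $n_c$ for only finitely many children $c$ of $t$.
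For the other children, $\gamma_c$ fixes $y$.

(N3) Write $i=n_c$. The points $x_t$ and $x_c$ differ only at coordinates
$p_n$ with $n>i$, so $x_tE_{q_i}x_c$ by \eqref{order}. The hypothesis of
(N3) therefore implies that $vx_t$ and $wx_c$ agree at $q_i$. Now $x_t$ and
$x_c$ agree at $q_i$, and both have value $1$ at $p_i$. On both points
$\gamma_c$ toggles coordinate $q_i$, and no other $\gamma_{c'}$ changes
coordinate $p_i$ or $q_i$. So $v(c)$ and $w(c)$ have the same parity.

\smallskip
This proves (a).

\subsection*{Products}

Let $I$ be an infinite set of indices at which the action is not free. For
$n\in I$ choose $g_n\in G_n$ that fixes a point $o(n)$ and moves a point
$d_n$. Choose the remaining coordinates of $o$ arbitrarily. Let $m_n\ge2$ be
the length of the $g_n$-cycle through $d_n$. Shrinking $I$, we may assume
that the $m_n$ have a common value $m$, or else are pairwise distinct, in
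which case we put $m=0$. Either way,
\begin{equation}\label{mod}
\text{an integer divisible by $m_n$ for infinitely many $n\in I$ lies in }m\Z .
\end{equation}

Let $\alpha<(2^{\aleph_0})^+$, so that $|W|\le2^{\aleph_0}$. Recall that a
countably infinite set has $2^{\aleph_0}$ infinite subsets that are
\emph{almost disjoint}, meaning that their pairwise intersections are
finite (take the branches of $2^{<\omega}$). Choose almost disjoint infinite
sets $B_t\subseteq I$ ($t\in W$). Inside each $B_t$ choose almost disjoint
infinite sets $B_{t,\beta}$ ($\beta<h(t)$). Partition each $B_{t,\beta}$
into infinite sets $J_{t^\frown(\beta,k)}$ ($k<\omega$). Then all the $J_c$
($c\in W^+$) are almost disjoint. Put $J_\emptyset=\emptyset$ and
$S_t=J_t\cup B_t$.

Let $x_t(n)=d_n$ for $n\in S_t$, and $x_t(n)=o(n)$ otherwise. Let $\gamma_c$
act as $g_n$ on each coordinate $n\in J_c$, and trivially on the others.
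These automorphisms commute and preserve the \emph{support}
$\{n:y(n)\ne o(n)\}$ of every point $y$. So they fix $o$ and preserve $D$.

\smallskip
(N1) The atomic type of a point over $o$ determines its support. Points of
$D$ have finite support, and points of $\Gamma x_t$ have the infinite
support $S_t$. If $s\ne t$, we may assume by symmetry that $s$ is not a
child of $t$. Then $S_s\cap B_t$ is finite, so $S_s\ne S_t$.

(N2) If $y\in D\cup\{x_s:s\ne t\}$, its support meets $B_{t,\beta}$ in a
finite set together with at most one of the pieces $J_{t^\frown(\beta,k)}$.
So it meets only finitely many of these pieces. For all other $k$, the map
$\gamma_{t^\frown(\beta,k)}$ fixes $y$.

(N3) For $n\in J_c$ we have $x_t(n)=x_c(n)=d_n$, so the hypothesis of (N3)
implies that $vx_t$ and $wx_c$ agree at $n$. Since $v,w$ are finitely
supported and the sets $J_{c'}$ are almost disjoint, for all but finitely
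many $n\in J_c$ this says $g_n^{v(c)}d_n=g_n^{w(c)}d_n$. By \eqref{mod},
$v(c)-w(c)\in m\Z$.

\smallskip
This proves (b), and completes the proof of Theorem~\ref{main}.\qed

\section{The dichotomy for products}\label{sec:dich}

A \emph{potential canonical Scott sentence} of $T$ is a sentence of
$L_{\infty\omega}$ that, in some forcing extension, is the canonical Scott
sentence of a countable model of $T$. Their number, possibly $\infty$, is
denoted by $\|T\|$ \cite{URL}.

\begin{theorem}[{Ulrich \cite[Theorem 1.1]{U}}]\label{dich}
Either $\|\TM\|<\beth_{\omega_1}$ or $\TM$ is Borel complete.
\end{theorem}

The proof in \cite{U} combines the characterization of Borel complete
expansions in \cite{LU23}, Allison's theory of disjointifying closure
operations, and the theorem on cross-cutting absolutely indiscernible sets
in \cite{LU24}. We use none of these results. We do keep the idea from
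\cite{LU23} of applying Morley's theorem to a structure of orbits, and the
idea from \cite{U,LU24} of splitting the coordinates to form a grid. A
counting argument, together with a splitting into more than two parts,
replaces Allison's theory.

We quote four standard facts.
\begin{enumerate}
\item[(F1)] An element of a forcing extension that is the unique solution of
a fixed formula with ground-model parameters, there and in all further
extensions, lies in the ground model \cite[Lemma 2.5]{URL}.
\item[(F2)] (Morley; see \cite{Keisler}.) Suppose that a sentence of
$L_{\omega_1\omega}$ has, for each $\alpha<\omega_1$, a model in which the
predicate $Z$ has size at least $\beth_\alpha$. Then it has a countable
model with distinct $z_q\in Z$ ($q\in\Q$) such that, for every
$\sigma\in\Aut(\Q,<)$, the map $z_q\mapsto z_{\sigma q}$ extends to an
automorphism. (This is the Ehrenfeucht--Mostowski model over $\Q$. To reduce
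to the usual statement without $Z$, pass to submodels of size $|Z|$ and add
a bijection from the universe to $Z$.)
\item[(F3)] (Fra\"\i ss\'e; see \cite[\S7.1]{Hodges}.) A hereditary class of
finite relational structures with countably many isomorphism types, joint
embedding and amalgamation is the age of a unique countable homogeneous
structure.
\item[(F4)] Linear orders are Borel complete \cite{FS}.
\end{enumerate}

Call $k$-tuples $\bar a,\bar b$ in a model of $\TM$ \emph{close} if, for all
but finitely many $n$, we have $a_iE_nb_i$ for every $i<k$.

\begin{lemma}\label{indisc}
If $\|\TM\|\ge\beth_{\omega_1}$, then there are a countable $Y\subseteq X$,
an integer $k\ge1$ and nonempty sets $Y_q\subseteq Y^k$ $(q\in\Q)$ such that:
\begin{enumerate}
\item[(i)] if $q\ne q'$, no tuple in $Y_q$ is close to a tuple in $Y_{q'}$;
\item[(ii)] for each $\sigma\in\Aut(\Q,<)$, some $g\in\prod_nG_n$ satisfies
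$gY=Y$ and $gY_q=Y_{\sigma q}$ for all $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For countable $N\models\TM$, let $O_l=N^l/\Aut(N)$. Each function $f:j\to l$
gives a \emph{restriction} map $p\mapsto p|f$ from $O_l$ to $O_j$. Since
$N/E_n\cong M_n$, each $p\in O_l$ also has \emph{shadows}
$s_n(p)\in M_n^l/G_n$. These data satisfy the following axioms.
\begin{itemize}
\item $O_0$ is a singleton. Restrictions respect identities and composition,
and commute with shadows.
\item If $p\in O_{j+l}$ and $p'\in O_{j+l'}$ have the same restriction to
the first $j$ places, then some $r\in O_{j+l+l'}$ restricts to $p$ on the
first $j+l$ places, and to $p'$ on the first $j$ and last $l'$ places.
\end{itemize}
Coding shadows by unary predicates, these axioms are first order in a
countable many-sorted language. Call any model of them a \emph{system}. The
system of $N$ records atomic types: relations are read from shadows, and
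$a=b$ holds exactly when $(a,b)$ and $(a,a)$ have the same orbit. So, by
back-and-forth, it determines $N$ up to isomorphism.

Let $\varphi$ be a potential canonical Scott sentence, with countable model
$N$ in a forcing extension. Name the orbit of $\bar a$ by the canonical
Scott sentence of $(N,\bar a)$. The resulting system depends only on
$\varphi$, so it lies in the ground model by (F1). Distinct sentences give
nonisomorphic systems, as one sees in an extension where both have countable
models. There are at most $\beth_{\alpha+1}$ isomorphism types of systems of
size at most $\beth_\alpha$. So for each $\alpha<\omega_1$, some $\varphi$
has $|O_k|>\beth_\alpha$ for some $k\geq 1$. By the pigeonhole principle,
one $k$ works for all $\alpha$.

Whether two tuples are close depends only on the shadows of their
concatenation. In any system, call $p,p'\in O_k$ \emph{close} if they are
the two halves of some $r\in O_{2k}$ whose shadows express closeness. This
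relation is symmetric. In the system of $\varphi$, each $p$ is close to only
countably many $p'$. Indeed, fix $\bar a$ in the orbit $p$ and fix $n_0$.
The tuples $\bar b$ with $a_iE_nb_i$ for all $i<k$ and $n\ge n_0$ have their
entries in finitely many twin classes, and so lie in finitely many orbits.
Thus, also in the ground model, the $p'$ close to $p$ form a countable union
of finite sets. It follows that if $|O_k|>\beth_\alpha$, then a maximal set
$Z\subseteq O_k$ of pairwise non-close elements has size greater than
$\beth_\alpha$.

Apply (F2) to the sentence describing a system with a set $Z\subseteq O_k$
of pairwise non-close elements. We obtain a countable system $O$ and
pairwise non-close $z_q\in O_k$ $(q\in\Q)$ such that every
$\sigma\in\Aut(\Q,<)$ extends to an automorphism of $O$, also denoted by
$\sigma$.

It remains to realize $O$ in $X$. Each $p\in O_l$ defines a structure on
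$\{0,\dots,l-1\}$, in which the tuple $f:j\to l$ carries the label $p|f$. We
regard labels as relation symbols. By the axioms, (F3) applies to these
structures; let $F$ be their homogeneous limit. Relabelling $F$ by $\sigma$
gives a homogeneous structure with the same age. So some permutation
$\hat\sigma$ of $F$ takes the tuples labelled $p$ onto those labelled
$\sigma p$, for all $p$.

For each $n$, consider the maps $e_n:F\to M_n$ that send each tuple labelled
$p$ into $s_n(p)$, for all $p$. On every finite subset of $F$, such maps
exist and form a single $G_n$-orbit. Since $M_n$ and $G_n$ are finite, the
same holds on $F$ by K\"onig's lemma. Fix such maps and let
$e=(e_n)_n:F\to X$. As $\sigma$ preserves shadows, $e_n\circ\hat\sigma$ is
another such map. Hence $e\circ\hat\sigma=g\circ e$ for some
$g\in\prod_nG_n$.

Let $Y=e(F)$, and let $Y_q$ consist of the images of the tuples labelled
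$z_q$. We have just proved (ii). If $\bar a,\bar b$ have labels $z_q,z_{q'}$
and close images, then the label of $\bar a\bar b$ witnesses that $z_q$ and
$z_{q'}$ are close. This gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dich}]
Suppose $\|\TM\|\ge\beth_{\omega_1}$, and take $Y,k,Y_q$ from
Lemma~\ref{indisc}. There are countably many infinite sets of the form
$\{n:y(n)\ne y'(n)\}$ with $y,y'\in Y$. So we can partition $\omega$ into
sets $I_0,\dots,I_{2k-1}$, each of which meets all of them. For
$\bar y\in Y^{2k}$, let $[\bar y]\in X$ agree with $y_i$ on $I_i$ for each
$i$. Let $A$ be the countable dense set of points differing in finitely many
coordinates from some $[\bar y]$. For $L\subseteq\Q$ let $N_L=A^\mu$, where
$\mu=2$ on
\[
C_L=\{[\bar a\bar b]:\ \bar a\in Y_q,\ \bar b\in Y_{q'},\ q,q'\in L,\ q\le q'\}
\]
and $\mu=1$ elsewhere. By (ii), $N_L\cong N_{\sigma L}$ for every
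$\sigma\in\Aut(\Q,<)$.

Conversely, $N_L$ determines the order type of $L$. Call the classes of
$\bigwedge\{E_n:n\in I_0\cup\dots\cup I_{k-1}\}$ \emph{rows}, and the
classes of the conjunction of the remaining $E_n$ \emph{columns}. For
$\bar a\in Y_q$ and $\bar b\in Y_{q'}$, the row of $[\bar a\bar b]$ depends
only on $\bar a$. By (i) and the choice of the partition, this row
determines $q$, which we call its index. Likewise the column depends only on
$\bar b$ and determines its index $q'$. The columns containing a twin class
of size two are exactly those with an index $q'\in L$. The rows that meet
such a column in a twin class of size two are exactly those with an index in
$L\cap(-\infty,q']$. These sets of rows, ordered by inclusion, form a copy
of $L$.

Finally, given a linear order $K$ on $\omega$, identify the lexicographic
product $K\times\Q$ with $\Q$ by the usual back-and-forth construction, and
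let $L(K)$ be the image of $K\times\{0\}$. Then $L(K)\cong K$, and
isomorphic orders give subsets conjugate under $\Aut(\Q,<)$. Thus
$K\mapsto N_{L(K)}$ is a Borel reduction, and $\TM$ is Borel complete by
(F4).
\end{proof}

\end{document}
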